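# Maximum Likelihood Estimation of Large Factor Models: Heywood Cases, Weak Factors and Surplus Factors

Claude

*Autonomous unpublished manuscript*

## Abstract

The Gaussian likelihood of a factor model may be maximized at a zero idiosyncratic variance, which is called a Heywood case. The standard high-dimensional theory of the maximum likelihood (ML) estimator excludes this by confining the estimated variances to a compact set. It also assumes that the factors are strong and that their number is known. We remove all three restrictions. Suppose that the dimension $N$ and the sample size $T$ are comparable, the errors are independent, and no single variable carries a factor. We show that Heywood cases then have vanishing probability, for factors of any strength and any fixed number of surplus factors, and we find their exact likelihood cost. With the correct number of sufficiently strong factors, they also vanish under dependent errors and any ratio $N/T$. We then prove asymptotic normality of the ML loadings, factors and variances around fixed population parameters. If the weakest signal eigenvalue has order $N^{\alpha}$, the condition is $\alpha>1/6$, and this exponent is sharp. The corresponding exponent for principal components is $1/2$.

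## 1 Introduction

Maximum likelihood is the classical way to fit a factor model in psychology, economics and finance. Unlike principal components (PC), it does not depend on the units of measurement, and it weights each variable by its precision. The fixed-dimension theory goes back to Lawley (1940), Anderson and Rubin (1956) and Jöreskog (1967). Large panels are treated by Doz, Giannone and Reichlin (2012) and Bai and Li (2012, 2016), among others.

### 1.1 Factor model and estimator

The data matrix $X\in\mathbb R^{T\times N}$ follows
$$X=F^*B^{*\prime}+E\Psi_0^{1/2}.\tag{1}$$
The factors $F^*\in\mathbb R^{T\times r}$ and the loadings $B^*\in\mathbb R^{N\times r}$ have full column rank. The matrix $\Psi_0=\operatorname{diag}(\psi_i^0)\succ0$ holds the idiosyncratic variances, and $E=(e_{ti})$ holds standardized errors. We fit $k\ge\max(r,1)$ factors, with $k$ and $r$ fixed as $N,T\to\infty$.

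With $S=X'X/T$, the Gaussian log-likelihood is $-TL/2$ up to a constant, where
$$L(A,\Psi)=\log\det(AA'+\Psi)+\operatorname{tr}\{(AA'+\Psi)^{-1}S\}.\tag{2}$$
The *ML estimator* minimizes $L$ over all $A\in\mathbb R^{N\times k}$ and all diagonal $\Psi\succeq0$ with $AA'+\Psi\succ0$. We write $\hat L$ for the infimum. A point is *proper* if $\Psi\succ0$, and an improper minimizer is a *Heywood case* (Heywood, 1931).

### 1.2 Weak factors and surplus factors

Let $\lambda_1\ge\dots\ge\lambda_r>0$ be the nonzero eigenvalues of $T^{-1}F^*B^{*\prime}\Psi_0^{-1}B^*F^{*\prime}$, and let $\Lambda=\operatorname{diag}(\lambda_j)$. The factors are *strong* if $\lambda_r\asymp N$. Evidence of weaker factors has led to a large theory for the PC estimator; see Uematsu and Yamagata (2023), Bai and Ng (2023), Fan, Yan and Zheng (2024) and Choi and Yuan (2025). Weak factors are hard to count, so it is also important to allow $k>r$. We call the additional $k-r$ factors *surplus*.

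### 1.3 Problem statement: Does the likelihood have a proper maximum?

The inferential theory of Bai and Li (2012) takes $k=r$ and strong factors. Their Assumption D also restricts the *estimated* variances to a fixed interval $[C^{-2},C^2]$. Heywood cases are thus removed by definition, although they are a familiar problem in practice (Cooperman and Waller, 2022).

Robertson and Symons (2007) give conditions for the likelihood to be bounded when $N>T$, but a bounded likelihood can still peak on the boundary. Sundberg and Feldmann (2013) argue from the estimating equations that Heywood cases should not be expected in wide panels. They conjecture that the large dimension is the cause of this good behavior. Sterzinger, Kosmidis and Moustaki (2025) exclude Heywood cases by penalizing the likelihood.

Two questions therefore remain. Is the unrestricted maximum proper in high dimensions? If it is, what does it estimate when the factors are weak and $k$ is too large? The first question requires a global argument, because the likelihood can spend a whole factor on fitting one variable exactly.

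### 1.4 Contributions

Our first contribution is to show that Heywood cases disappear. Theorem 1 covers $k=r$, dependent errors and any ratio $N/T$, provided that $\lambda_r/(1+N/T)\to\infty$. Theorem 2 covers independent errors with $N\asymp T$. It allows every $k\ge r$ and needs no lower bound on factor strength. It also gives the exact limit of the profile likelihood of each variance in an overfitted model.

Our second contribution is a distribution theory for the unrestricted estimator. Theorem 3 shows that, for every $k\ge r$, the loadings and variances behave as if the factors were observed. The factors behave as if the loadings and variances were known. When $\lambda_r\asymp N^\alpha$, this holds for $\alpha>1/6$, and it can fail at $\alpha=1/6$.

### 1.5 Relation to recent factor model theory

Our starting point is an idea of Jiang, Uematsu and Yamagata (2023) for the PC estimator. They rotate the population parameter so that it obeys the estimator's own normalization, which gives a fixed target. They expand the estimator around a data-dependent rotation of that target. They then remove the rotation by dividing an eigenvalue equation by relative eigengaps.

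We follow this plan for the ML normalization, where the rotation depends on $N$ estimated variances. The normalized parameter also lets us compare likelihoods when strong and undetectable factors occur together. Their fixed-target normality for PC requires $\alpha>1/2$ when $N\asymp T$. Barigozzi (2023) shows that ML and PC loadings are asymptotically equivalent under strong factors, and our results show that this equivalence can fail for weak ones.

We use the local law of Knowles and Yin (2017). The outlier formulas in our proofs are those of Baik and Silverstein (2006) and Benaych-Georges and Nadakuditi (2012). Liao, Tong, Wang and Xiu (2026) apply local laws to surplus principal components, where no variances are estimated. Theorems 2 and 3 assume $N\asymp T$ and moments of all orders, whereas Bai and Li (2012) need only four moments and no relation between $N$ and $T$ for their loading and variance results.

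### 1.6 Practical relevance

Under the conditions of Theorem 2, every improper fit loses at least
$$T\{\sqrt{N/T}-\log(1+\sqrt{N/T})\}-o_p(T)$$
in log-likelihood. A Heywood solution in a large panel therefore points to a local optimum or to a failure of those conditions. Under the conditions of Theorem 3, the usual standard errors remain valid when too many factors are fitted.

### 1.7 Organization

Section 2 derives the target and the profile likelihood, and Section 3 states the assumptions. Sections 4 and 5 treat consistency and asymptotic normality, and Section 6 concludes. All proofs are in the Supplementary Material.

We write $\|\cdot\|$ for the Euclidean or spectral norm and $\mu_j(\cdot)$ for the $j$th largest eigenvalue. The constant $M$ is fixed, and $C$ is a generic constant. We put
$$c=N/T,\qquad g(x)=x-1-\log x,\qquad g_+(x)=g(\max\{x,1\}).$$

## 2 Derivation of the Target and the Profile Likelihood

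Take a singular value decomposition $T^{-1/2}F^*B^{*\prime}\Psi_0^{-1/2}=U\Lambda^{1/2}V'$ and set
$$F^0=\sqrt T\,U,\qquad B^0=\Psi_0^{1/2}V\Lambda^{1/2},\tag{3}$$
with rows $f_t^{0\prime}$ and $b_i^{0\prime}$. This is the pseudo-true parameter of Jiang, Uematsu and Yamagata (2023) for the standardized panel. It satisfies the classical ML normalization
$$T^{-1}F^{0\prime}F^0=I_r,\qquad B^{0\prime}\Psi_0^{-1}B^0=\Lambda.$$
It is unique up to column signs under the next condition, which we need only for statements about individual factors.

**Assumption 1 (Separation).** $\lambda_j\ge(1+1/M)\lambda_{j+1}$ for $j<r$.

Replacing $\Psi_0$ by an estimate rotates the target. The first lemma bounds this rotation, however different the factor strengths are.

**Lemma 1.** *Let Assumption 1 hold, let $\Psi\succ0$ be diagonal, and put $\delta_V=\|V'(\Psi_0\Psi^{-1}-I)V\|$. If $\delta_V$ is below a constant depending on $M$, then $B^{0\prime}\Psi^{-1}B^0=H\tilde\Lambda H'$ with $H$ orthogonal and $\tilde\Lambda=\operatorname{diag}(\tilde\lambda_j)$, where*
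$$|\tilde\lambda_j/\lambda_j-1|\le\delta_V,\qquad\|H-I\|\le C\delta_V.$$

Next let $Y=X/\sqrt T$, with columns $y_i$, and let $W(\Psi)=Y\Psi^{-1}Y'$. Let $\mathcal P$ be the set of symmetric $T\times T$ matrices $P$ of rank at most $k$ with $0\preceq P\prec I$. Define
$$q_i=y_i'(I-P)y_i,\qquad Q(\Psi,P)=\sum_i\Big(\log\psi_i+\frac{q_i}{\psi_i}\Big)-\log\det(I-P).$$

**Lemma 2.** *For $\Psi\succ0$, let $(\mu_j,u_j)$ be the leading eigenpairs of $W(\Psi)$. Then*
$$L_*(\Psi):=\min_AL(A,\Psi)=\log\det\Psi+\operatorname{tr}W(\Psi)-\sum_{j\le k}g_+(\mu_j)=\min_{P\in\mathcal P}Q(\Psi,P).$$
*The minima are attained at $P=\sum_{j\le k}(1-1/\mu_j)_+u_ju_j'$ and at the matrix $A$ with columns $(1-1/\mu_j)_+^{1/2}Y'u_j$.*

The eigenvalue formula is classical (Jöreskog, 1967). The form $Q$ is a version of the variational bound behind the EM algorithm, and it involves no rotation.

Given a minimizer $\hat\Psi$ of $L_*$, let $(\hat\mu_j,\hat u_j)$ and $\hat A$ be as in Lemma 2. Let $\hat b_i$ collect the first $r$ entries of the $i$th row of $\hat A$. Let $\hat F=\sqrt T(\hat u_1,\dots,\hat u_r)$, with rows $\hat f_t'$; these are the normalized generalized least squares scores. Signs are chosen so that the diagonal of $\hat F'F^0$ is nonnegative.

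## 3 Weak Factor Models

We treat $F^*$ and $B^*$ as nonrandom. Factors that are independent of $E$ are covered by conditioning.

**Assumption 2 (Loadings).** $\max_i\|b_i^0\|^2/\psi_i^0\le M$, and
$$h:=\max_i\,b_i^{0\prime}(I+\Lambda)^{-1}b_i^0/\psi_i^0\to0.$$

The second condition follows from the first if $\lambda_r\to\infty$. It also permits bounded or vanishing $\lambda_j$, as long as no variable carries such a factor. Some condition of this kind is needed, since a factor that loads on one variable cannot be told apart from that variable's error. We place no bounds on the $\psi_i^0$.

**Assumption 3 (Weakly dependent errors).**

(i) $\|E\|^2\le M(N+T)$ with probability tending to one.

(ii) $\max_i\|T^{-1}\sum_tf_t^0e_{ti}\|\to_p0$.

(iii) $\max_{i,l}|T^{-1}\sum_te_{ti}e_{tl}-\omega_{il}|\to_p0$ for a correlation matrix $(\omega_{il})$ with eigenvalues in $[1/M,M]$.

**Assumption 4 (Independent errors).** The $e_{ti}$ are independent with mean zero and unit variance, and $\sup_{N,t,i}\mathbb E|e_{ti}|^p<\infty$ for every $p$. Moreover, $1/M\le c\le M$.

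Assumption 3 allows serial and cross-sectional correlation, so the model is then an approximate factor model. Assumption 4 does not require Gaussian or identically distributed errors. It implies Assumption 3, with a larger $M$, by Lemma B.2.

## 4 Existence and Consistency

We begin with the correct number of factors.

**Theorem 1.** *Suppose that Assumptions 2 and 3 hold, $k=r$, and $\lambda_r/(1+N/T)\to\infty$. With probability tending to one, $L$ attains its infimum and every minimizer is proper. Uniformly over minimizers,*
$$\max_i|\hat\psi_i/\psi_i^0-1|\to_p0.$$
*If Assumption 1 also holds, then $T^{-1/2}\|\hat F-F^0\|\to_p0$ and $\max_i\|\hat b_i-b_i^0\|/\sqrt{\psi_i^0}\to_p0$.*

The strength condition is the one that Jiang, Uematsu and Yamagata (2023) use for consistency of the PC estimator. Under it, every fitted factor is occupied by a true one.

With surplus or undetectable factors this is no longer so. A free factor may follow the leading direction of the noise, or it may fit a single variable. The following function measures the difference between these choices:
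$$\rho(x)=\begin{cases}g(1/x),&x\ge(1+\sqrt c)^{-1},\\[3pt]2g(1+\sqrt c)-g\Big(1+\dfrac{cx}{1-x}\Big),&0\le x<(1+\sqrt c)^{-1}.\end{cases}\tag{4}$$
It is Lipschitz on bounded intervals. It decreases on $[0,1]$ from $\rho(0)=2g(1+\sqrt c)$ to $\rho(1)=0$, and it increases on $[1,\infty)$.

**Theorem 2.** *Suppose that Assumptions 2 and 4 hold, and let $k\ge r\ge0$.*

*(i) With probability tending to one, $L$ attains its infimum and every minimizer is proper. Uniformly over minimizers, $\max_i|\hat\psi_i/\psi_i^0-1|\to_p0$.*

*(ii) Uniformly over the whole parameter space,*
$$L(A,\Psi)-\hat L\ \ge\ \min\Big\{\rho(0),\ \max_i\rho(\psi_i/\psi_i^0)\Big\}-o_p(1).$$

*(iii) If $k>r$, then uniformly in $i$ and in $x\in(0,1]$,*
$$\inf\{L(A,\Psi):\psi_i=x\psi_i^0\}-\hat L=\rho(x)+o_p(1).$$

Theorem 2 includes pure noise, factors at or below the detection threshold $\lambda_j=\sqrt c$, strong factors, and any mixture of these. Part (iii) shows that the gap $\rho(0)$ in part (ii) is the exact cost of sending one variance to zero. The two theorems give a precise form to the conjecture of Sundberg and Feldmann (2013). They also show that $N>T$ is not required for it.

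## 5 Asymptotic Normality

Suppose now that $r\ge1$ and $\lambda_r\ge N^\alpha$ for some $\alpha>0$. Fix $0<\epsilon<\min\{\alpha/2,1/6\}$ and put
$$\beta=h^{1/2}\lambda_r^{-5/2},\qquad\eta_0=N^{\epsilon-1/2},\qquad\eta=\eta_0+\max_i|\psi_i^0/\hat\psi_i-1|.$$
We first expand the estimator around the data-dependent rotation $\hat H$ that Lemma 1 assigns to $\hat\Psi$.

**Lemma 3.** *Suppose that Assumptions 1, 2 and 4 hold, $\lambda_r\ge N^\alpha$, and $k\ge r$. With probability tending to one, $\eta\le C(\eta_0+\beta)$ and, uniformly in $i$,*
$$\frac{\hat b_i}{\sqrt{\psi_i^0}}=\mathcal K\hat H'\frac{b_i^0}{\sqrt{\psi_i^0}}+\hat H'\frac1T\sum_tf_t^0e_{ti}+O(\eta\lambda_r^{-1/2}),\tag{5}$$
$$\frac{\hat\psi_i}{\psi_i^0}=\frac1T\sum_te_{ti}^2+O(\beta+\eta\lambda_r^{-1/2}+\eta^{3/2}).\tag{6}$$
*Here $\mathcal K$ is diagonal with entries $1-\tfrac12c^2\lambda_j^{-3}(1+o_p(1))$, and $\|(\mathcal K-I)\hat H'b_i^0\|\le C\beta\sqrt{\psi_i^0}$.*

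Removing $\hat H$ gives the fixed-target result.

**Theorem 3.** *Let the conditions of Lemma 3 hold. If $\sqrt T\beta\to0$, then (i)–(iii) hold.*

*(i) Uniformly in $i$,*
$$\sqrt{T/\psi_i^0}\,(\hat b_i-b_i^0)=T^{-1/2}\sum_tf_t^0e_{ti}+o_p(1).$$
*For each $i$, the limit is $N(0,I_r)$ if $\max_t\|f_t^0\|=o(\sqrt T)$.*

*(ii) Uniformly in $i$,*
$$\sqrt T(\hat\psi_i/\psi_i^0-1)=T^{-1/2}\sum_t(e_{ti}^2-1)+o_p(1).$$
*For each $i$, the limit is $N(0,\varsigma_i)$ if $T^{-1}\sum_t\operatorname{Var}(e_{ti}^2)\to\varsigma_i$.*

*(iii) For each $t$ with $\|f_t^0\|\le M$, we have $\Lambda^{1/2}(\hat f_t-f_t^0)\to_dN(0,I_r)$.*

*(iv) Whether or not $\sqrt T\beta\to0$, if $r=1$ and $|b_i^0|/\sqrt{\psi_i^0}\ge1/M$, then*
$$\sqrt{T/\psi_i^0}\,(\hat b_i-b_i^0)=T^{-1/2}\sum_tf_t^0e_{ti}-\frac{c^2\sqrt T}{2\lambda_1^3}\frac{b_i^0}{\sqrt{\psi_i^0}}(1+o_p(1))+o_p(1).$$

Since $h\le M/\lambda_r$, the condition $\sqrt T\beta\to0$ always holds when $\alpha>1/6$. If the loadings are evenly spread, so that $h\asymp1/N$, it holds for every $\alpha>0$. The proof also gives $\hat\mu_j/\lambda_j\to_p1$ for $j\le r$, so $\hat\psi_i$ and $\hat\mu_j$ can be used in the standard errors.

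Part (iv) shows that the exponent is sharp. Take $\Psi_0=I$ and one factor with $\lfloor N^\alpha\rfloor$ unit loadings, the others being zero. The $t$-ratio of a unit loading has a nonvanishing bias at $\alpha=1/6$, and it diverges for $\alpha<1/6$.

In the same design, the PC loading has relative bias $(2\lambda_1)^{-1}(1+o_p(1))$, so it needs $\alpha>1/2$. This follows from Steps 1–3 of the proof of Lemma 3 with $D=I$ and without the multiplier $(1-1/\mu)^{1/2}$. That multiplier, which ML applies automatically, cancels the bias terms of orders $\lambda_1^{-1}$ and $\lambda_1^{-2}$.

## 6 Conclusion

We have shown that the ML estimator of a large factor model needs no constraint on its variances. With independent errors and $N\asymp T$, its maximum is proper for factors of any strength and any fixed amount of overfitting. It is asymptotically normal around fixed parameters down to the sharp strength exponent $1/6$.

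The results concern the global maximum and do not say whether a particular algorithm finds it. Surplus factors under correlated errors, or with $N/T$ tending to zero or infinity, are not covered.

---

# SUPPLEMENTARY MATERIAL

## A Proofs of the Main Results

Rescaling the variables, together with $(A,\Psi)$, shifts $L$ by a constant and leaves $W(\Psi)$ unchanged. We therefore take $\Psi_0=I$. We write $B=B^0$ and $b_i=b_i^0$, and let $\iota_i$ denote a coordinate vector. Let $Z=E/\sqrt T$, with columns $z_i$, and put $s_i=\|z_i\|^2$. Thus $y_i=Ub_i+z_i$.

Inequalities hold on events of probability tending to one. The symbol $o(1)$ means convergence in probability, uniformly over the indices and matrices in question. Under Assumptions 2 and 3, $s_i=1+o(1)$ and $0<\|y_i\|\le C$.

For $P\in\mathcal P$, let $\Omega=I-P$ and let $\Pi$ project onto the range of $\Omega^{1/2}U$. Define
$$d_i=\Omega^{1/2}Ub_i,\qquad\xi_i=\Pi\Omega^{1/2}z_i,\qquad w_i=\|\xi_i\|^2+z_i'Pz_i,$$
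$$\Theta=\sum_i\|d_i\|^2=\operatorname{tr}(\Lambda U'\Omega U).$$
Expanding $q_i=\|d_i+\Omega^{1/2}z_i\|^2$ gives
$$q_i=s_i+\|d_i+\xi_i\|^2-w_i,\qquad|q_i-s_i|\le2\|d_i\|^2+w_i.\tag{A.1}$$
Each $w_i$ is a quadratic form in $z_i$, with a common positive semidefinite matrix of trace at most $r+k$. Hence, if $Z_J$ consists of the columns indexed by $J$,
$$\sum_{i\in J}w_i\le(r+k)\|Z_J\|^2,\qquad\sum_i|q_i-s_i|\le2\Theta+(r+k)\|Z\|^2.\tag{A.2}$$
Finally,
$$Q(\Psi,P)=\bar Q(P)+\sum_ig(q_i/\psi_i),\qquad\bar Q(P):=N+\sum_i\log q_i-\log\det\Omega.\tag{A.3}$$
By continuity, the value of $L$ at an improper point is the limit of $L(A,\Psi+tI)$ as $t\downarrow0$. Lemma 2 and (A.3) therefore give $\hat L=\inf_P\bar Q(P)$. At a proper minimizer, they also give
$$\hat\psi_i=q_i=\|y_i\|^2-\sum_{j\le k}\hat A_{ij}^2.\tag{A.4}$$

### A.1 Proof of Lemma 1

Put $\mathcal E=V'(\Psi^{-1}-I)V$. The matrix $B'\Psi^{-1}B=\Lambda^{1/2}(I+\mathcal E)\Lambda^{1/2}$ lies between $(1-\delta_V)\Lambda$ and $(1+\delta_V)\Lambda$. This gives the eigenvalue bound. It also gives $\|\Lambda^{1/2}H_j\|^2\le C\lambda_j$ for the $j$th eigenvector $H_j$.

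Row $l$ of the eigenvalue equation reads
$$(\tilde\lambda_j-\lambda_l)H_{lj}=\lambda_l^{1/2}(\mathcal E\Lambda^{1/2}H_j)_l.$$
For $l\ne j$, Assumption 1 gives $|\tilde\lambda_j-\lambda_l|\ge\max(\lambda_j,\lambda_l)/C$, so $|H_{lj}|\le C\delta_V$. Choosing $H_{jj}\ge0$, we get $1-H_{jj}\le1-H_{jj}^2\le C\delta_V^2$. ∎

### A.2 Proof of Lemma 2

As $A$ varies, $\tilde P=I-\Psi^{1/2}(AA'+\Psi)^{-1}\Psi^{1/2}$ runs through all symmetric matrices of rank at most $k$ with $0\preceq\tilde P\prec I$. With $\tilde S=\Psi^{-1/2}S\Psi^{-1/2}$,
$$L=\log\det\Psi+\operatorname{tr}\tilde S-\{\operatorname{tr}\tilde P\tilde S+\log\det(I-\tilde P)\}.$$
The function $Q$ has the same form with $(P,W(\Psi))$ in place of $(\tilde P,\tilde S)$. The matrices $W(\Psi)$ and $\tilde S$ have the same nonzero eigenvalues.

By von Neumann's trace inequality, the term in braces is maximized by aligning eigenvectors. It remains to note that $\max_{0\le p<1}\{p\mu+\log(1-p)\}=g_+(\mu)$, attained at $p=(1-1/\mu)_+$. ∎

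### A.3 Proof of Theorem 1

Let $Q(\Psi,P)\le\hat L+1$. Lemma B.1 gives
$$\operatorname{tr}U'\Omega U\le\Theta/\lambda_r=o(1),$$
so $\|d_i\|=o(1)$.

Let $\Pi_P$ project onto the range of $P$. Since $I-\Pi_P\preceq\Omega$, we have $\|(I-\Pi_P)U\|=o(1)$. The rank of $\Pi_P$ is at most $r$, so $\|\Pi_P-UU'\|=o(1)$. Therefore $z_i'Pz_i\le\|U'z_i\|^2+o(1)=o(1)$, and
$$q_i=\|d_i+\Omega^{1/2}z_i\|^2=1+o(1).$$

By (A.3), $g(q_i/\psi_i)\le1$. The set $\{L_*\le\hat L+1\}$ thus lies in $[1/C,C]^N$. It follows that the continuous function $L_*$ attains its infimum, and that every improper point has $L\ge\hat L+1$. Equation (A.4) gives $\hat\psi_i=1+o(1)$.

Now impose Assumption 1 and write
$$Y\hat\Psi^{-1/2}=U(\hat\Psi^{-1/2}B)'+Z\hat\Psi^{-1/2}.$$
By Lemma 1, the first term has left singular vectors $U\hat H$, with $\hat H=I+o(1)$. Its singular values and their gaps are at least $\lambda_r^{1/2}/C$. The second term has norm at most $C(1+c)^{1/2}=o(\lambda_r^{1/2})$. The inequalities of Weyl and Wedin give $\hat\mu_r\to\infty$ and $\|\hat F/\sqrt T-U\|=o(1)$. Hence $\hat b_i=U'y_i+o(1)=b_i+o(1)$. ∎

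### A.4 Proof of Theorem 2

Put $\kappa=-\sum_lg(s_l)$. Given $\Psi$ and a set $J$, let $\Psi_J$ agree with $\Psi$ on $J$ and equal one elsewhere on the diagonal. Then
$$Q(\Psi,P)-Q(\Psi_J,P)=\sum_{l\notin J}\{\log\psi_l+q_l/\psi_l-q_l\}.\tag{A.5}$$

*Upper bounds.* Take $J=\emptyset$, or take $J=\{i\}$ with $\psi_i=x\le1$ if $k>r$. Set $\psi_l=s_l$ for $l\notin J$, and let $P$ be optimal for $\Psi_J$.

The matrix $Y\Psi_J^{-1/2}$ differs from $Z$ by a matrix of rank at most $k$. Hence
$$\|\Omega^{1/2}Y\|^2\le\|\Omega^{1/2}W(\Psi_J)\Omega^{1/2}\|\le\max\{1,\mu_{k+1}(W(\Psi_J))\}\le C.$$
It follows that $\|\Omega^{1/2}UB'\|\le C$, so $\Theta\le C$. By (A.2), $\sum_l|q_l-s_l|\le C$.

Each summand in (A.5) equals $-g(s_l)+(q_l-s_l)(1/s_l-1)$. Therefore $L_*(\Psi)\le L_*(\Psi_J)+\kappa+o(1)$. With Lemma B.4 this gives
$$\hat L\le L_*(I)+\kappa+o(1),\qquad\inf\{L:\psi_i=x\}\le L_*(I)+\kappa+\rho(x)+o(1),\tag{A.6}$$
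the second inequality holding when $k>r$.

*Lower bound.* Let $\Psi\succ0$ satisfy $L_*(\Psi)\le\hat L+\rho(0)$, and let $P$ be optimal for $\Psi$. By (A.3), $g(q_l/\psi_l)\le\rho(0)$, so $\psi_l\le C$ for all $l$. Lemma B.1 gives $\Theta\le C$. Hence $\sum_l|q_l-s_l|\le C$ and
$$\|d_l\|^2\le h\operatorname{tr}\{(I+\Lambda)U'\Omega U\}\le h(r+\Theta)=o(1).$$

Fix a small $\varepsilon>0$ and any index $i$. Put $J=\{i\}\cup\{l:w_l>\varepsilon\}$, so that $|J|\le1+C/\varepsilon$ by (A.2). For $l\notin J$, (A.1) shows that $q_l$ and $s_l$ lie within $2\varepsilon$ of one. Since $g'(1)=0$,
$$\log\psi_l+q_l/\psi_l-q_l\ge-g(q_l)\ge-g(s_l)-C\varepsilon|q_l-s_l|.$$
Summing in (A.5) and applying Lemma B.4, we obtain
$$L_*(\Psi)\ge L_*(\Psi_J)+\kappa-C\varepsilon\ge L_*(I)+\kappa+\rho(\psi_i)-C\varepsilon-o(1).\tag{A.7}$$
The constant $C$ does not depend on $\varepsilon$, which is arbitrary.

*Conclusion.* Together, (A.6) and (A.7) give $\hat L=L_*(I)+\kappa+o(1)$. They also give (iii), and (ii) at proper points. Part (ii) extends to improper points by continuity.

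The function $\rho$ is bounded away from zero outside each neighborhood of one. By (ii), all near-minimizers therefore have $\Psi$ in an arbitrarily small fixed box around $I$. Continuity of $L_*$ gives (i). ∎

### A.5 Proof of Lemma 3

Put $D=\hat\Psi^{-1}$. Then $\eta=\eta_0+\|D-I\|$, and $\eta=o(1)$ by Theorem 2.

We apply Lemma B.2 to all coordinate vectors and to the columns of $U$ and $V$. By bilinearity, its bounds extend to all unit vectors in the ranges of $U$ and $V$. Below, $v$ is a coordinate vector of $\mathbb R^N$ or a unit vector in the range of $V$.

Fix $j\le k$ and write $\mu=\hat\mu_j$, $\sigma=\mu^{1/2}$ and $u=\hat u_j$. Define
$$a=U'u,\qquad\phi=Y'u=Ba+Z'u,\qquad\gamma=B'D\phi.$$
The eigenvalue equation $\mu u=YD\phi$ becomes
$$(\mu-ZZ')u=U\gamma+ZBa+Z(D-I)\phi.\tag{A.8}$$

Weyl's inequalities and Lemma 1 give $\mu/\lambda_j\to1$ for $j\le r$. For $r<j\le k$, interlacing and Lemma B.2 give $|\mu-\mu_*|\le C\eta$, where $\mu_*=(1+\sqrt c)^2$. In both cases $\|D^{1/2}\phi\|=\sigma$, so $\|\phi\|+\|Ba\|\le C\sigma$. Equation (A.8) then gives $\|\gamma\|\le C\mu$.

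*Step 1: Projections, for $j\le r$.* Write $\ell=\ell(\mu)$ and $R=R(\mu)$, as in Lemma B.2. Then $\ell/\lambda_j\to1$, and
$$u=R(U\gamma+ZBa)+O(\eta/\sigma).$$
Multiplying by $U'$ and by $v'Z'$, and using (B.3), gives
$$a=\frac{\gamma}{1+\ell}+O(\eta/\sigma),\qquad v'Z'u=\frac{v'Ba}{\ell}+v'Z'Ua+O(\eta/\sigma).\tag{A.9}$$
In the second relation we used $\gamma/\mu=a+O(1/\mu+\eta/\sigma)$ and $\|v'Z'U\|\le C\eta_0$.

*Step 2: The rotation.* Let $\tilde a=\hat H'a$ and $\tilde V=B\hat H\tilde\Lambda^{-1/2}$. Then
$$\tilde V'D\tilde V=I,\qquad\tilde V'\tilde V=I+O(\eta),\qquad Ba=\tilde V\tilde\Lambda^{1/2}\tilde a.$$
By (A.9),
$$\tilde V'D\phi=\tilde\Lambda^{1/2}\tilde a+\tilde V'Z'u+O(\eta)=(1+1/\ell)\tilde\Lambda^{1/2}\tilde a+O(\eta).$$
We have $\hat H'\gamma=\tilde\Lambda^{1/2}\tilde V'D\phi$. The first relation in (A.9) also gives $\hat H'\gamma=(1+\ell)\tilde a+O(\eta\sigma)$. Comparing the $l$th entries yields
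$$|(\ell-\tilde\lambda_l)\tilde a_l|\le C\eta\max(\lambda_j,\lambda_l)^{1/2}.\tag{A.10}$$
For $l\ne j$, Assumption 1 then gives $|\tilde a_l|\le C\eta\max(\lambda_j,\lambda_l)^{-1/2}$. Using (A.10) with $l=j$ as well, we get
$$\|a\|^2=\tilde a_j^2+O(\eta/\sigma),\qquad\|Ba\|^2=\ell\tilde a_j^2+O(\eta\mu).\tag{A.11}$$

*Step 3: The norm.* We have $R^2=-dR/d\mu$ and $\ell'=d\ell/d\mu=(1-c/\ell^2)^{-1}$. The derivative bounds in Lemma B.2, with (A.9) and (A.11), give
$$1=\|u\|^2=\frac{\ell'\|\gamma\|^2}{(1+\ell)^2}+\frac{\ell'\|Ba\|^2}{\ell^2}+O(\eta/\sigma)=\ell'(1+1/\ell)\tilde a_j^2+O(\eta/\sigma).$$
Since $\hat H\to I$, the sign convention makes $\tilde a_j$ positive. Thus
$$\tilde a=\Big(\frac{1-c/\ell^2}{1+1/\ell}\Big)^{1/2}\iota_j+O(\eta/\sigma).\tag{A.12}$$

Now $\hat A_{ij}=(1-1/\mu)^{1/2}\phi_i$. Taking $v=\iota_i$ in (A.9), we find
$$\hat A_{ij}=\mathcal K_j(\hat H'b_i)_j+(\hat H'U'z_i)_j+O(\eta/\sigma).$$
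Using $\mu=(1+\ell)(1+c/\ell)$, the multiplier satisfies
$$\mathcal K_j^2=\Big(1-\frac1\mu\Big)\Big(1+\frac1\ell\Big)\Big(1-\frac c{\ell^2}\Big)=1-\frac{c^2(1+\ell)}{\ell^3(\ell+c)}.$$
This proves (5).

Moreover, the $i$th row of $\tilde V$ has squared norm $b_i'(B'DB)^{-1}b_i\le Ch$. Hence $|(\hat H'b_i)_j|\le C(\lambda_jh)^{1/2}$, and $\|(\mathcal K-I)\hat H'b_i\|\le C\beta$.

*Step 4: Surplus factors, $r<j\le k$.* Put $\zeta=\mu_*+\eta$. By (A.8),
$$u=R(\zeta)(U\gamma+ZBa+\varrho),\qquad\|\varrho\|\le C\eta.$$

Let $x$ be a column of $U$ or a vector $Zv$, and put $\zeta_1=\mu_*+\eta/2$. We have
$$R(\zeta)^2\preceq R(\zeta)R(\zeta_1)=(2/\eta)\{R(\zeta_1)-R(\zeta)\}.$$
Also $\ell(\mu_*+t)=\sqrt c+O(\sqrt t)$. At $\zeta$ and $\zeta_1$, the error in (B.2) is at most $C\eta_0\eta^{-1/4}\le C\eta^{3/4}$. Hence $\|R(\zeta)x\|^2\le C\eta^{-1/2}$, and $|x'R(\zeta)\varrho|\le C\eta^{3/4}$.

With $\ell=\ell(\zeta)\asymp1$, it follows that
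$$a=\gamma/(1+\ell)+O(\eta^{3/4}),\qquad v'\phi=(1+1/\ell)v'Ba+O(\eta^{3/4}).\tag{A.13}$$
Since $\Lambda^{-1/2}\gamma=V'D\phi=V'\phi+O(\eta)$, these relations imply
$$\|\Lambda^{1/2}a\|\le\|\Lambda^{-1/2}\gamma\|+C\eta^{3/4}\le C\lambda_r^{-1}\|\Lambda^{1/2}a\|+C\eta^{3/4}.$$
As $\lambda_r\to\infty$, we obtain $\|Ba\|=\|\Lambda^{1/2}a\|\le C\eta^{3/4}$. Then (A.13) gives $\hat A_{ij}^2\le\phi_i^2\le C\eta^{3/2}$.

*Step 5: The variances.* We have
$$\|y_i\|^2=\|b_i+U'z_i\|^2+s_i-\|U'z_i\|^2.$$
Insert this, (5) and Step 4 into (A.4). Since $\hat H$ is orthogonal, the leading terms cancel, and (6) follows.

Finally, $|s_i-1|\le C\eta_0$. Hence (6) gives $\eta\le C(\eta_0+\beta)+o(\eta)$, and so $\eta\le C(\eta_0+\beta)$. ∎

### A.6 Proof of Theorem 3

Suppose that $\sqrt T\beta\to0$. Then $\eta\le C\eta_0$. By the choice of $\epsilon$, the remainders in (5) and (6) are $o(T^{-1/2})$. This proves the expansion in (ii). It also gives, in spectral norm,
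$$D-I=-\operatorname{diag}(s_i-1)+o(T^{-1/2}).\tag{A.14}$$

Let $V_i'$ be the $i$th row of $V$, so that $\|V_i\|^2\le2h$. The entries of $\sum_i(s_i-1)V_iV_i'$ have mean zero and variance at most $Ch/T$. Hence $\delta_V=o_p(T^{-1/2})$, and Lemma 1 gives
$$\hat H=I+o_p(T^{-1/2}).$$
The expansion in (i) now follows from (5). The limits in (i) and (ii) follow from Lyapunov's theorem.

For (iii), fix $j\le r$ and use the notation of Section A.5. Multiply (A.8) by $\iota_t'R$. By (B.3), (A.9) and $R=\mu^{-1}I+O(\mu^{-2})$,
$$\iota_t'u=T^{-1/2}f_t^{0\prime}a+\mu^{-1}\iota_t'ZDBa+O\big(\eta_0/\mu+\eta_0T^{-1/2}/\sigma\big).$$
After multiplication by $\sigma\sqrt T$, the remainder tends to zero.

Since $\sigma^2\le CN$, (A.12) and the bound on $\hat H$ give $\sigma(a-\iota_j)\to_p0$. The $j$th entry of $\Lambda^{1/2}a/\sigma$ therefore tends to one. By (A.11), so does its norm, and hence $\Lambda^{1/2}a/\sigma\to_p\iota_j$.

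Next, $\sum_ie_{ti}(s_i-1)V_i$ is a sum of independent vectors. Its mean is $O(\sqrt N/T)$ and its variance is $O(1/T)$. With (A.14), this gives $\sqrt T\,\iota_t'Z(D-I)V=o_p(1)$. Therefore
$$\Lambda^{1/2}(\hat f_t-f_t^0)=\sum_iV_ie_{ti}+o_p(1).$$
The sum has covariance $I_r$, and Lyapunov's theorem applies because $h\to0$.

For (iv), $r=1$ gives $\hat H=1$ and $\beta\le C\lambda_1^{-3}$. The remainder in (5) is then $o(T^{-1/2})+o(\lambda_1^{-3})$, and the claim follows. ∎

## B Related Lemmas and their Proofs

The first lemma bounds the signal that a near-optimal fit can leave unexplained. It holds even when some $q_i$ are arbitrarily close to zero.

**Lemma B.1.** *Suppose that Assumptions 2 and 3 hold, and fix $K>0$. With probability tending to one, $\hat L>-\infty$, and every $P\in\mathcal P$ with $\bar Q(P)\le\hat L+K$ satisfies $\Theta\le C(1+c)$.*

*Proof.* Put $m=\lceil8M(r+k)\rceil$. By Assumption 3 we may suppose that $\|Z\|^2\le M(1+c)$ and $1/2\le s_i\le2$. We may also suppose that, for all $|J|\le m$,
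$$Z_J'Z_J\preceq2MI,\qquad Z_J'(I-UU')Z_J\succeq I/(2M).$$
Let $Q_0=N+\sum_i\log s_i+\log\det(I+\Lambda)$.

At $P=U\Lambda(I+\Lambda)^{-1}U'$ we have $\Theta\le r$ and $\det\Omega=1/\det(I+\Lambda)$. The inequality $\log(q_i/s_i)\le2|q_i-s_i|$ and (A.2) give
$$\hat L\le Q_0+C(1+c).\tag{B.1}$$

Now take any $P$ and let $J=\{i:w_i>1/4\}$. Then $|J|<m$, since a subset of size $m$ would contradict (A.2).

For $i\notin J$, put $t_i=\|d_i+\xi_i\|^2$, so that $\|d_i\|^2/2-w_i\le t_i\le C$. By (A.1), $q_i/s_i\ge(1-w_i/s_i)(1+t_i/s_i)$. Hence $\log(q_i/s_i)\ge\|d_i\|^2/C-Cw_i$. Since $\|d_i\|^2\le M$ for every $i$,
$$\sum_{i\notin J}\log(q_i/s_i)\ge\Theta/C-C(1+c).$$

For the indices in $J$, let $\mathcal M=[U,Y_J]$. Then
$$\det\mathcal M'\mathcal M=\det Z_J'(I-UU')Z_J\ge1/C.$$
Since $0\prec\Omega\preceq I$, interlacing and the Hadamard–Fischer inequality give
$$\det\Omega\le\frac{\det\mathcal M'\Omega\mathcal M}{\det\mathcal M'\mathcal M}\le C\det(U'\Omega U)\prod_{i\in J}q_i.$$
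The arithmetic–geometric mean inequality gives $\det(I+\Lambda)\det(U'\Omega U)\le(1+\Theta)^r$.

Altogether,
$$\bar Q(P)\ge Q_0+\Theta/C-r\log(1+\Theta)-C(1+c).$$
The right side is bounded below in $\Theta$, and comparison with (B.1) finishes the proof. ∎

Let $\mu_*=(1+\sqrt c)^2$ and $R(\zeta)=(\zeta-ZZ')^{-1}$. For complex $\zeta\notin[0,\mu_*]$, let $\ell(\zeta)$ be the root of $\zeta=(1+\ell)(1+c/\ell)$ with $|\ell|>\sqrt c$. For unit vectors $u,\tilde u\in\mathbb R^T$ and $v,\tilde v\in\mathbb R^N$, define
$$\Delta_1=u'R\tilde u-\frac{u'\tilde u}{1+\ell},\qquad\Delta_2=v'Z'RZ\tilde v-\frac{v'\tilde v}{\ell},\qquad\Delta_3=u'RZv.$$

**Lemma B.2.** *Suppose that Assumption 4 holds. Fix $\epsilon\in(0,1/6)$, $K>0$ and an integer $j_0$, and put $\eta_0=N^{\epsilon-1/2}$. For nonrandom unit vectors and large $N$, the following hold with probability at least $1-N^{-K}$.*

*(i) $|\mu_j(ZZ')-\mu_*|\le N^{\epsilon-2/3}$ for $j\le j_0$. Moreover,*
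$$\max_{l\le3}|\Delta_l(\zeta)|\le\eta_0\operatorname{dist}(\zeta,[0,\mu_*])^{-1/4}\tag{B.2}$$
*for all $\zeta$ on the circle $|\zeta|=\mu_*+2$ and in the interval $[\mu_*+N^{-1/2},\mu_*+2]$.*

*(ii) $|u'Zv|+|v'Z'Z\tilde v-v'\tilde v|\le C\eta_0$. For $|\zeta|\ge\mu_*+2$,*
$$|\Delta_1|+|\Delta_3-u'Zv/\zeta|\le C\eta_0|\zeta|^{-2},\qquad|\Delta_2|+|\Delta_3|\le C\eta_0|\zeta|^{-1}.\tag{B.3}$$
*For $|\zeta|\ge2(\mu_*+2)$, the derivatives obey the same bounds with one more factor $|\zeta|^{-1}$.*

*Proof.* Part (i) is eigenvalue rigidity and the anisotropic local law of Knowles and Yin (2017, Section 3), with identity population covariance. In their notation, $X=Z'$ and $m=-1/(1+\ell)$, and the $\Delta_l$ are the errors in the three blocks of $G-\Pi$. See also Bloemendal et al. (2014). The bound holds for all $\zeta$ at once by a polynomial grid and Lipschitz continuity.

For (ii), the functions $\zeta^2\Delta_1$, $\zeta\Delta_2$ and $\zeta\Delta_3$ are analytic outside the circle, including at infinity. The maximum principle bounds them by $C\eta_0$. The values of the last two at infinity give the first claim. The same argument then applies to $\zeta^2(\Delta_3-u'Zv/\zeta)$. Cauchy's estimate gives the derivative bounds. ∎

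For a set $J$ of variables, let $\mathcal V_J$ be the span of the columns of $V$ and the vectors $\iota_i$, $i\in J$. Let $O$ be a nonrandom orthonormal basis of $\mathcal V_J$, with $p\le r+|J|$ columns. Put
$$W_J=Z(I-OO')Z',\qquad\mathcal Z=[U,ZO].$$
Define $\theta(\tau)=\mu_*$ for $\tau\le1+\sqrt c$, and $\theta(\tau)=\tau+c\tau/(\tau-1)$ otherwise. This function is nondecreasing and 1-Lipschitz. Direct substitution in (4) gives
$$\rho(1/\tau)=g(\tau)-g(\theta(\tau))+g(\mu_*),\qquad\tau>0.\tag{B.4}$$

**Lemma B.3.** *Suppose that Assumption 4 holds, and fix $m$. Uniformly over $|J|\le m$, we have $\mathcal Z'\mathcal Z=I+o(1)$ and*
$$\mu_j(G+W_J)=\theta(\mu_j(G))+o(1),\qquad j\le k.$$
*The second statement is also uniform over all $G\succeq0$, of any size, whose range lies in that of $\mathcal Z$.*

*Proof.* There are at most $(N+1)^m$ sets $J$, so Lemma B.2 applies to all of them at once. It gives $\mathcal Z'\mathcal Z=I+o(1)$.

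Fix a large $n$, and let $1+\sqrt c+1/n\le t\le n$. At $\mu=\theta(t)$ we have $\ell=t-1$, and Lemma B.2 gives
$$\mathcal Z'R\mathcal Z=\operatorname{diag}(t^{-1}I_r,\ell^{-1}I_p)+o(1).$$
Woodbury's identity reads
$$(\mu-W_J)^{-1}=R-RZO(I+O'Z'RZO)^{-1}O'Z'R.$$
Since $\ell^{-1}/(1+\ell^{-1})=1/t$, it follows that
$$\mathcal N'(\theta(t)-W_J)^{-1}\mathcal N=t^{-1}I+o(1),\tag{B.5}$$
where $\mathcal N$ is an orthonormal basis of the range of $\mathcal Z$. Write $\tau=\mu_j(G)$.

*Upper bound.* Equation (B.5) implies $\theta(t)I-W_J\succeq(t-o(1))\mathcal N\mathcal N'$. Hence
$$\mu_j(G+W_J)\le\theta(t)+(\tau-t)_++o(1).$$
Take $t$ to be the point of $[1+\sqrt c+1/n,\,n]$ nearest to $\tau$. The right side is then at most $\theta(\tau)+C/n+o(1)$.

*Lower bound.* Let $\mathcal N_j$ hold the top $j$ eigenvectors of $G$. There are three cases.

1. If $\tau<1+\sqrt c+2/n$, interlacing gives $\mu_j(G+W_J)\ge\mu_{j+p}(ZZ')\ge\theta(\tau)-2/n-o(1)$.

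2. If $1+\sqrt c+2/n\le\tau\le n$, take $t=\tau-1/n$ and $x=(\theta(t)-W_J)^{-1}\mathcal N_je$ with $\|e\|=1$. By (B.5),
$$x'(G+W_J-\theta(t))x\ge\tau/t^2-1/t-o(1)>0.$$
These vectors $x$ span a space of dimension $j$. Hence $\mu_j(G+W_J)\ge\theta(t)\ge\theta(\tau)-1/n$.

3. If $\tau>n$, take $\mu=\theta(n)$ in the identity
$$W_J=\mu^2\{(\mu-W_J)^{-1}-\mu^{-1}I\}-W_J^2(\mu-W_J)^{-1}.$$
By (B.5), $\mathcal N'W_J\mathcal N\succeq(c-C/n-o(1))I$. Testing on the range of $\mathcal N_j$ gives
$$\mu_j(G+W_J)\ge\tau+c-C/n-o(1)\ge\theta(\tau)-C/n-o(1).$$

The constants $C$ do not depend on $n$, which is arbitrary. ∎

**Lemma B.4.** *Suppose that Assumptions 2 and 4 hold, and fix $m$ and $K\ge1$. Uniformly over $|J|\le m$ and diagonal $\Psi$ with $0<\psi_i\le K$ on $J$ and $\psi_i=1$ elsewhere,*
$$L_*(\Psi)\ge L_*(I)+\sum_{i\in J}\rho(\psi_i)-o(1).$$
*Equality holds up to $o(1)$ if $r+|J|\le k$.*

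*Proof.* Put $\Sigma=I+BB'$. Both $\Psi$ and $\Sigma$ preserve $\mathcal V_J$ and act as the identity on its orthogonal complement. Hence
$$W(\Psi)=G+W_J,\qquad G=YO(O'\Psi^{-1}O)O'Y',\qquad YO=\mathcal Z\begin{pmatrix}B'O\\I\end{pmatrix}.$$

Since $\mathcal Z'\mathcal Z=I+o(1)$, the matrix $O'Y'YO$ lies between $(1\pm o(1))O'\Sigma O$. Let $\tau_1\ge\dots\ge\tau_p$ be the nonzero eigenvalues of $G$, and put $\tau_j=0$ for $j>p$. Up to factors $1+o(1)$, the $\tau_j$ with $j\le p$ are the eigenvalues of $\Psi^{-1/2}\Sigma\Psi^{-1/2}$ on $\mathcal V_J$. In particular,
$$\sum_{j\le p}\log\tau_j=\log\det\Sigma-\log\det\Psi+o(1).$$
We also have $\operatorname{tr}W_J=\sum_is_i-p+o(1)$.

The function $g_+$ is 1-Lipschitz, so Lemmas 2 and B.3 give
$$L_*(\Psi)=\sum_is_i+\log\det\Sigma+\sum_{j\le p}g(\tau_j)-\sum_{j\le k}g(\theta(\tau_j))+o(1).$$
Every term $g(\theta(\tau_j))-g(\mu_*)$ is nonnegative, and it vanishes for $j>p$. By (B.4),
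$$L_*(\Psi)\ge\sum_is_i+\log\det\Sigma-kg(\mu_*)+\sum_{j\le p}\rho(1/\tau_j)-o(1),\tag{B.6}$$
with equality up to $o(1)$ if $p\le k$.

The $1/\tau_j$ are bounded, $\rho$ is Lipschitz on bounded intervals, and $\rho(1)=0$. Hence
$$\sum_{j\le p}\rho(1/\tau_j)=\operatorname{tr}\rho(\Psi^{1/2}\Sigma^{-1}\Psi^{1/2})+o(1).$$

Write $\Sigma^{-1}=I-\Gamma$, where $\Gamma=B(I+\Lambda)^{-1}B'$. Since $0\preceq\Gamma\preceq I$, we have $\|\Gamma\iota_i\|^2\le\Gamma_{ii}\le h$. Let $\Gamma_J$ be $\Gamma$ with the rows and columns in $J$ set to zero. Then $\Gamma-\Gamma_J$ has trace norm at most $2m\sqrt h$.

The matrix $\Psi^{1/2}(I-\Gamma_J)\Psi^{1/2}$ is block diagonal. It equals $\Psi$ on $J$ and $I-\Gamma_J$ off $J$. Two applications of Lidskii's inequality therefore give
$$\operatorname{tr}\rho(\Psi^{1/2}\Sigma^{-1}\Psi^{1/2})=\sum_{i\in J}\rho(\psi_i)+\operatorname{tr}\rho(\Sigma^{-1})+O(\sqrt h).$$

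Insert this in (B.6). For $J=\emptyset$ we have $p=r\le k$, so (B.6) is an equality for $L_*(I)$, up to $o(1)$. Subtracting that case proves the lemma. ∎
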